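\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}_\omega}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\spb}{s}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

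\title{Eventual positivity without a leading eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known characterizations of eventually positive $C_0$-semigroups rest on an isolated leading eigenvalue. They do not apply to generators whose spectrum has no gap, as is typical on unbounded spaces.

We prove a characterization that makes no assumption on the spectrum. Let $A$ be real, self-adjoint and bounded above on $L^2$, and let some power of its resolvent be dominated by a reference kernel $\omega$, for instance $(1+|x-y|)^{-d-\alpha}$ on $\bbR^d$. Then $e^{tA}$ dominates a positive multiple of $\omega$ for all large $t$ if and only if this holds at a single time, or for a single power of a resolvent, or for a single Riesz mean of the spectral measure. Reference kernels of rank one give the classical setting.

In this way a maximum principle for the stationary equation becomes a criterion for eventual positivity. We use it to obtain uniformly eventually positive, persistently irreducible semigroups generated by non-local operators of higher order with measurable coefficients, and to prove a perturbation theorem for infinite matrices.
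\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Eventual positivity and the leading eigenvalue}

A $C_0$-semigroup $(e^{tA})_{t\ge0}$ on a Banach lattice is \emph{uniformly eventually positive} if $e^{tA}\ge0$ for all sufficiently large $t$. The basic theorems on this subject are due to Daners, Gl\"uck and Kennedy \cite{DGK16a,DGK16b}. They relate the eventual positivity of the semigroup to that of the resolvent and to the positivity of the spectral projection at the spectral bound $\spb(A)$. For self-adjoint operators on $L^2$ the result is particularly simple \cite{DG18}. Suppose that some operator $e^{t_1A}$ maps $L^2$ into the principal ideal generated by a strictly positive function $u$. Then the kernel of $e^{tA}$ eventually dominates a positive multiple of $u(x)u(y)$ if and only if $\spb(A)$ is a simple eigenvalue with an eigenfunction that dominates a positive multiple of $u$.

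In all these theorems $\spb(A)$ is an isolated eigenvalue, and positivity is deduced from the convergence of the rescaled semigroup to a projection. This excludes most operators on $\bbR^d$ and on infinite graphs. The survey \cite{Gl22} singles out the absence of a general theory beyond such spectral assumptions. Arora and Gl\"uck \cite{AG24}, who studied the consequences of eventual positivity for persistently irreducible semigroups, needed a separate construction in order to produce examples outside these assumptions.

\subsection*{What is known without a leading eigenvalue}

Several consequences of eventual positivity hold in general \cite{AG24,Ar25}, but few sufficient conditions are available. The construction in \cite[Section~5]{AG24} perturbs and couples semigroups that are already known to be eventually positive. The biharmonic heat equation on $\bbR^d$ and related equations are eventually positive on compact sets only, and the proofs use explicit kernels or the Fourier transform \cite{GG08,DGM23}. Abstract results on this local property can be found in \cite{Ar22,Mu23}. In discrete time, there are criteria for the large powers of a polynomial to have positive coefficients \cite{Ha92,DA03,MS20}; they concern convolution operators. Finally, Dobrick \cite{Do26} recently showed that, without a smoothing assumption, individual and uniform eventual positivity differ even for self-adjoint semigroups.

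As far as we know, there is no earlier characterization for a class of semigroups with variable coefficients and unrestricted spectrum.

\subsection*{Contributions and organization of the article}

We replace the kernel $u(x)u(y)$ of the classical theory by a \emph{tame} reference kernel $\omega$ (Section~\ref{sec:tame}). Besides the kernels of rank one, all polynomially decaying kernels $(1+|x-y|)^{-d-\alpha}$ with $\alpha>0$ are tame, on $\bbR^d$, on $\bbZ^d$ and on many other spaces. Domination by such a kernel entails neither compactness nor a spectral gap.

Our main result is Theorem~\ref{thm:main}. For a self-adjoint generator that satisfies a smoothing condition with respect to $\omega$, it shows that the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item the \emph{semigroup} dominates a multiple of $\omega$ at all large times;
\item one power of one \emph{resolvent} dominates a multiple of $\omega$;
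\item one \emph{Riesz mean} $(A-\lambda)_+^n$ dominates a multiple of $\omega$.
\end{enumerate}
Thus all three parts of the classical picture survive, with Riesz means in the role of the spectral projection. The theorem follows from a more general principle (Theorem~\ref{thm:transfer}): if one increasing function of an operator is strongly positive, then so are the large powers of every other one.

The main difficulty is to pass from the resolvent to the semigroup. Powers of the resolvent are averages of the semigroup over time, and positivity of averages does not pass to the values. Euler's formula does not help either. Its error is of order $1/t$ relative to the norm of $e^{tA}$, while individual values of the kernel may be exponentially smaller than this norm. In Section~\ref{sec:transfer} we therefore cut the time interval into several pieces. Along most chains of intermediate points, the kernel on each piece turns out to be close to an exponential function of time multiplied by a non-negative polynomial of bounded degree. Averaging over the positions of the cuts removes the effect of the zeros of these polynomials. This can be seen as a quantitative relative of the fact that irreducible analytic semigroups which are positive, or uniformly eventually positive, improve positivity; see \cite[Theorem~C-III.3.2]{Na86} and \cite[Proposition~3.12]{AG24}.

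Section~\ref{sec:examples} contains applications. For instance, all powers of a fractional Schr\"odinger operator with bounded potential and strictly positive spectrum give rise to uniformly eventually positive semigroups on $L^2(\bbR^d)$. We also treat operators of order larger than two with merely measurable leading coefficients, and infinite matrices.

The results have two limitations. We only consider self-adjoint generators. Moreover, the lower bound by a polynomially decaying kernel requires a non-local operator, so differential operators on all of $\bbR^d$ are not covered. In both excluded situations the equivalence is false (Examples~\ref{exa:light} and~\ref{exa:rotation}).

\subsection*{Notation and terminology}

Let $(X,\mu)$ be a $\sigma$-finite measure space and $L^2:=L^2(X,\mu)$. An operator on $L^2$ is \emph{real} if it commutes with complex conjugation. The word \emph{positive} and all inequalities between operators refer to the lattice order of $L^2$. We identify integral operators with their kernels. Products and powers of kernels always denote composition, and $\modulus T$ is the kernel $\modulus{T(x,y)}$. Inequalities between kernels hold almost everywhere.

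For a real bounded operator $T$ and a kernel $\omega$ we write $T\succeq\omega$ if $T\ge c\,\omega$ for some $c>0$. The symbol $\asymp$ denotes two-sided estimates up to positive constants. For a self-adjoint operator $A$ we put $\spb(A):=\sup\sigma(A)$ and $\Res(\lambda,A):=(\lambda-A)^{-1}$. Functions of $A$, such as $(A-\lambda)_+$, are defined by the spectral theorem.

\section{Tame kernels}\label{sec:tame}

Let $\omega:X\times X\to(0,\infty)$ be a symmetric measurable kernel that defines a bounded operator on $L^2$. We denote by $\calK$ the Banach space of kernels $T$ for which $\norm T_\omega:=\operatorname{ess\,sup}\modulus{T(x,y)}/\omega(x,y)$ is finite.

\begin{definition}\label{def:tame}
The kernel $\omega$ is called \emph{tame} if it has the following two properties.
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
\item One has $\omega\omega\asymp\omega$.
\item For every real self-adjoint $S\in\calK$ with $\sigma(S)\subseteq[0,1]$ there exist $p\in\bbN$ and $C>0$ such that
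\begin{equation}\label{eq:calculus}
\norm{\Phi(S)}_\omega\le C\norm{\Phi}_{C^p[0,1]}\qquad\text{for all }\Phi\in C^p[0,1]\text{ with }\Phi(0)=0 .
\end{equation}
\end{enumerate}
\end{definition}

The next proposition supplies the examples. Deriving a smooth functional calculus from the polynomial growth of a unitary group is an idea of Dixmier \cite{Di60}, and closely related estimates for matrices are well known \cite{Ja90,GK14}. We include a proof for the setting that we need.

\begin{proposition}\label{prop:tame}
Let $u:X\to(0,\infty)$ be measurable, let $\varrho$ be a measurable pseudo-metric on $X$, and let $d\ge0$ and $\alpha>0$. Assume that $\int_{B(x,r)}u^2\dx\mu\asymp r^d$, uniformly for $x\in X$ and $r\ge1$. Then
\[
\omega(x,y):=u(x)u(y)\big(1+\varrho(x,y)\big)^{-d-\alpha}
\]
is tame.
\end{proposition}

For $\varrho=0$, $d=0$ and $u\in L^2$ one obtains the rank-one kernel $u\otimes u$. For $u=1$ the proposition covers $\bbR^d$, $\bbZ^d$ and Cayley graphs of polynomial growth. Products of these spaces with a finite set, which occur for systems of equations, are covered as well.

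\begin{proof}[Proof of Proposition~\ref{prop:tame}]
By means of the unitary map $g\mapsto g/u$ onto $L^2(X,u^2\mu)$ we may assume that $u=1$. The integrals $\int\omega(x,y)\dx\mu(y)$ are uniformly bounded, so $\omega$ is a bounded operator by the Schur test. Since $\varrho(x,z)$ or $\varrho(z,y)$ is at least $\varrho(x,y)/2$, we have $\omega\omega\le C\omega$. Integration over $z\in B(x,1)$ gives the converse estimate.

Let $S$ be as in Definition~\ref{def:tame}(b). In what follows, constants do not depend on the parameter $L\ge2$ or on the point $y\in X$. Put $\omega_L:=(1+\varrho/L)^{-d-\alpha}$ and let $Z\subseteq X$ be a maximal $L$-separated set. For $r\ge1$, a ball of radius $rL$ contains at most $Cr^d$ points of $Z$. Hence $\sum_{z\in Z}\omega_L(x,z)\omega_L(z,y)\le C\omega_L(x,y)$. We define
\[
\chi_z:=\min\big\{1,\,(2-\varrho(z,\cdot)/L)_+\big\},\qquad M(g):=\sup_{z\in Z}\frac{\norm{\chi_zg}_2}{\omega_L(z,y)} .
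\]
The balls of radius $L$ about the points of $Z$ cover $X$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:blocks}
\int\omega_L(x,x')\modulus{g(x')}\dx\mu(x')\le CL^{d/2}M(g)\,\omega_L(x,y).
\end{equation}

Put $\delta:=\min\{1,\alpha/2\}$. We claim that
\begin{equation}\label{eq:commutator}
\norm{[\chi_z,S]g}_2\le CL^{-\delta}M(g)\,\omega_L(z,y).
\end{equation}
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $B(z,4L)$. Then $\norm{g_1}_2\le CM(g)\omega_L(z,y)$. The kernel of $[\chi_z,S]$ is bounded pointwise by $C(\varrho/L)^\delta\omega$, so this operator has norm at most $CL^{-\delta}$. This settles the contribution of $g_1$. Next, $[\chi_z,S]g_2=\chi_zSg_2$. Here only distances $\varrho\ge2L$ occur, and for these $\omega\le CL^{-d-\alpha}\omega_L$. By~\eqref{eq:blocks} we get $\norm{\chi_zSg_2}_2\le CL^{-\alpha}M(g)\omega_L(z,y)$, which proves~\eqref{eq:commutator}.

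In particular $M(Sg)\le CM(g)$, so $\xi\mapsto M(e^{i\xi S}g)$ is locally bounded on $\bbR$ whenever $M(g)<\infty$. The identity
\[
\chi_ze^{i\xi S}g=e^{i\xi S}\chi_zg+i\int_0^\xi e^{i(\xi-\xi')S}[\chi_z,S]e^{i\xi'S}g\dx\xi'
\]
and Gronwall's lemma now give $M(e^{i\xi S}g)\le\exp(C\modulus\xi L^{-\delta})M(g)$. Choose $L:=2(1+\modulus\xi)^{1/\delta}$ and $g:=S(\cdot,y)$, for which $M(g)\le CL^{d/2}$. Another application of~\eqref{eq:blocks} shows that $\modulus{Se^{i\xi S}S}\le CL^d\omega_L$. Therefore
\[
\norm{Se^{i\xi S}S}_\omega\le C(1+\modulus\xi)^{(2d+\alpha)/\delta}.
\]
For an integer $p'>1+(2d+\alpha)/\delta$, Fourier inversion gives $\norm{S\Psi(S)S}_\omega\le C\norm\Psi_{C^{p'}}$ for all $\Psi\in C^{p'}[0,1]$. Finally, every $\Phi\in C^{p'+2}[0,1]$ with $\Phi(0)=0$ can be written as $\Phi(q)=\Phi'(0)q+q^2\Psi(q)$ with $\norm\Psi_{C^{p'}}\le C\norm\Phi_{C^{p'+2}}$. So~\eqref{eq:calculus} holds with $p=p'+2$.
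\end{proof}

\section{Characterization of eventual strong positivity}\label{sec:characterization}

We say that $(e^{tA})_{t\ge0}$ is \emph{eventually strongly positive with respect to $\omega$} if $e^{tA}\succeq\omega$ for all sufficiently large $t$. Such a semigroup is uniformly eventually positive, and for large times it maps every non-zero positive function to a function that is strictly positive almost everywhere. In particular, it is persistently irreducible \cite[Remark~3.4]{AG24}.

\begin{theorem}\label{thm:main}
Let $\omega$ be tame and let $A$ be a real self-adjoint operator on $L^2$ with $\spb(A)<\infty$. If $e^{t_1A}\in\calK$ for some $t_1>0$, then the following assertions are equivalent:
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item\label{it:all} The semigroup $(e^{tA})_{t\ge0}$ is eventually strongly positive with respect to $\omega$.
\item\label{it:one} One has $e^{tA}\succeq\omega$ for some $t>0$.
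\item\label{it:riesz} One has $(A-\lambda)_+^n\succeq\omega$ for some $\lambda<\spb(A)$ and some $n\in\bbN$.
\end{enumerate}
If $\Res(\lambda_0,A)^m\in\calK$ for some $\lambda_0>\spb(A)$ and $m\in\bbN$, then $e^{A}\in\calK$, and the above assertions are also equivalent to each of the following:
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii, resume]
\item\label{it:res} One has $\Res(\lambda,A)^n\succeq\omega$ for some $\lambda>\spb(A)$ and some $n\in\bbN$.
\item\label{it:resall} For every $\lambda>\spb(A)$ one has $\Res(\lambda,A)^n\succeq\omega$ for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\omega=u\otimes u$ the operator $e^{t_1A}$ is compact. If $\lambda$ is close to $\spb(A)$, then $(A-\lambda)_+^n$ is a multiple of the leading spectral projection, and we are in the situation of \cite{DG18}. For a polynomially decaying kernel, on the other hand, the assumptions put no restriction on the type of the spectrum near $\spb(A)$. Nor do they require the kernel of $e^{tA}$ to grow at the same exponential rate in different parts of $X$.
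\end{remark}

All operators in the theorem are increasing functions of one element of $\calK$. This is the only feature that matters for the proof.

\begin{definition}
A function $f:[0,1]\to[0,\infty)$ is called a \emph{profile} if there exists $a_f\in[0,1)$ such that
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
\item $f=0$ on $[0,a_f]$, while $f$ is smooth and $f'>0$ on $(a_f,1]$;
\item for every $p\in\bbN$ some positive power of $f$ belongs to $C^p[0,1]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $\omega$ be tame and let $S\in\calK$ be real and self-adjoint with $\sigma(S)\subseteq[0,1]$. Assume that $\phi(S)\succeq\omega$ for some profile $\phi$.

Then there exists $a>0$ such that, for every profile $f$ with $a_f<a$, one has $f(S)^t\succeq\omega$ for all sufficiently large real numbers $t$.
\end{theorem}

We prove this in Section~\ref{sec:transfer}. Let us first deduce the characterization from it.

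\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\spb(A)=0$. Put $S:=e^{t_1A}$. For $t>0$ and $\lambda<0$, the operators $e^{tA}$ and $(A-\lambda)_+$ are obtained from $S$ by means of the profiles
\[
q\mapsto q^{t/t_1}\qquad\text{and}\qquad q\mapsto(t_1^{-1}\log q-\lambda)_+ .
\]
The first one has $a_f=0$. The second one has $a_f=e^{t_1\lambda}$, which is as small as we wish. Positive powers of profiles are profiles. Hence Theorem~\ref{thm:transfer} gives ``\ref{it:one} $\Rightarrow$ \ref{it:riesz} $\Rightarrow$ \ref{it:all}'', and ``\ref{it:all} $\Rightarrow$ \ref{it:one}'' is trivial.

For the second part put $S:=(\lambda_0\Res(\lambda_0,A))^m$. For $t>0$ and $\lambda>0$, the operators $e^{tA}$ and $\Res(\lambda,A)$ now correspond to the profiles
\[
q\mapsto\exp\big(t\lambda_0(1-q^{-1/m})\big)\qquad\text{and}\qquad q\mapsto\frac{q^{1/m}}{\lambda_0+(\lambda-\lambda_0)q^{1/m}},
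\]
both with $a_f=0$. The first one is smooth on $[0,1]$, so $e^A\in\calK$ by~\eqref{eq:calculus}. Theorem~\ref{thm:transfer} gives ``\ref{it:one} $\Rightarrow$ \ref{it:resall}'' and ``\ref{it:res} $\Rightarrow$ \ref{it:all}'', and ``\ref{it:resall} $\Rightarrow$ \ref{it:res}'' is trivial.
\end{proof}

Two simple examples delimit the theorem.

\begin{example}\label{exa:light}
\emph{The lower bound in~\ref{it:res} cannot be replaced by strict positivity of the kernel.}

Let $A=\partial_x^2-\partial_x^4$ on $L^2(\bbR)$. For $0<\lambda\le1/4$ we have $\lambda-A=(\lambda_1-\partial_x^2)(\lambda_2-\partial_x^2)$ with $\lambda_1,\lambda_2>0$. So $\Res(\lambda,A)$ has a strictly positive, bounded and exponentially decaying kernel, which lies in $\calK$ for every $\omega=(1+|x-y|)^{-1-\alpha}$. However, $e^{tA}$ is not positive for any $t>0$. Indeed, by Marcinkiewicz's theorem \cite{Ma39} the exponential of a polynomial of degree larger than two is never the Fourier transform of a probability measure.
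\end{example}

\begin{example}\label{exa:rotation}
\emph{Self-adjointness cannot simply be omitted.}

Let $(e^{tA})$ be the group of rotations of $\bbR^3$ about the axis through $(1,1,1)$. As $\lambda\downarrow0$, all entries of $\lambda\Res(\lambda,A)$ tend to $1/3$, so~\ref{it:res} holds for $\omega=1$. But the group is periodic and not positive.
\end{example}

\section{Transfer of positivity}\label{sec:transfer}

This section contains the proof of Theorem~\ref{thm:transfer}. Let $p$ be as in~\eqref{eq:calculus}. After replacing $\phi$ by a large integer power we may assume that $\phi\in C^p[0,1]$. Then $Q:=\phi(S)$ satisfies $Q\asymp\omega$. Consequently $\omega Q+Q\omega\le CQ$, and there exists $c_0\in(0,\phi(1))$ such that
\begin{equation}\label{eq:Q-lower}
Q^m\ge c_0^m\,\omega\qquad\text{for all }m\in\bbN .
\end{equation}
Fix numbers $a_\phi<a<b<b_1<1$ with $\phi(b_1)<c_0$. We show that the theorem holds with this $a$.

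Let $f$ be a profile with $a_f<a$. Passing to a power of $f$, we may assume that $f\in C^p[0,1]$. On $[a,1]$ the function $\gamma:=(\log\phi)'/(\log f)'$ is smooth and strictly positive. We put $\kappa:=\max\gamma/\min\gamma$, fix an even integer $k\ge4\kappa$, and use the abbreviations
\[
\tau:=t/k,\qquad h:=t^{3/4},\qquad m_t:=2t/\min\gamma .
\]

Two conventions are in force. First, $C$ and $c$ denote varying positive constants that depend only on $\omega,S,\phi,f$ and the choices just made. All estimates are claimed for sufficiently large $t$. The threshold for $t$, but not the constants $C$ and $c$, may also depend on two parameters $N$ and $D$ introduced below.

Secondly, $C^p[0,1]$ is separable. By~\eqref{eq:calculus} we can thus choose the kernels $\Phi(S)$ so that $\Phi\mapsto\Phi(S)(x,y)$ is a bounded linear functional on $\{\Phi\in C^p[0,1]:\Phi(0)=0\}$ for almost every $(x,y)$. For fixed $t$, all estimates below then hold outside a single null set of pairs, which we ignore.

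\subsection{Spectral majorants}

Let $J:=\lceil t\rceil$, $\Delta:=(1-a)/(J+1)$ and $q_j:=a+(j+1)\Delta$ for $0\le j\le J$. Choose a smooth partition of unity $\psi_0,\dots,\psi_J$ on $[0,1]$ with $\norm{\psi_j}_{C^p}\le t^C$, such that $\psi_0$ is supported in $[0,q_1]$ and $\psi_j$ is supported in $[q_j-\Delta,q_j+\Delta]$ for $j\ge1$. We put
\[
I_0:=[0,q_1],\qquad I_j:=[q_j-2\Delta,q_j+2\Delta]\cap[a,1]\quad(j\ge1),
\]
and $\norm\Phi_j:=\norm\Phi_{C^p(I_j)}$. For $p\le s\le t$ and $p\le m\le m_t$ one has
\begin{equation}\label{eq:windows}
\norm{f^s}_j\le t^Cf(q_j)^s\qquad\text{and}\qquad\norm{\phi^m}_j\le t^C\phi(q_j)^m .
\end{equation}
For $j\ge1$ this holds because $\log f$ and $\log\phi$ are smooth on $[a,1]$ and $\Delta\le1/t$. For $j=0$ one uses in addition that $f$ and $\phi$ are increasing and belong to $C^p[0,1]$.

We now define the positive kernels
\[
E_0:=\omega,\qquad E_j:=\omega\modulus{\psi_j(S)}\omega\quad(j\ge1),\qquad\Theta_s:=\sum_{j=0}^Jf(q_j)^sE_j\quad(0\le s\le t).
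\]
They depend on $t$. The kernel $\Theta_s$ is a majorant for $f(S)^s$, and its advantage is that $s\mapsto\Theta_s(x,y)$ is strictly positive and log-convex.

\begin{lemma}\label{lem:majorants}
The following estimates hold.
\begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
\item $E_j\le t^C\omega$ and $\omega E_j+E_j\omega\le CE_j$ for all $j$.
\item $\modulus{\Phi(S)}\le t^C\sum_j\norm\Phi_jE_j$ for all $\Phi\in C^p[0,1]$ with $\Phi(0)=0$.
\item $\phi(q_j)^mE_j\le t^CQ^m$ for all $j$ and all integers $1\le m\le m_t$.
\item $\modulus{f(S)^s}\le t^C\Theta_s$ for $p\le s\le t$, and $\Theta_t\le t^C\Theta_\tau^k$.
\item $f(b)^\tau\Theta_0\le\Theta_\tau\le f(1)^\tau\Theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from~\eqref{eq:calculus} and $\omega\omega\le C\omega$.

(b) For $j\ge1$ choose a smooth function $\tilde\psi_j$ that is supported in $I_j$, equals $1$ on the support of $\psi_j$, and satisfies $\lVert\tilde\psi_j\rVert_{C^p}\le t^C$. Then $\Phi\psi_j=\tilde\psi_j\cdot\psi_j\cdot(\tilde\psi_j\Phi)$. Applying~\eqref{eq:calculus} to the two outer factors gives $\modulus{(\Phi\psi_j)(S)}\le t^C\norm\Phi_jE_j$. For $j=0$ the same bound follows directly from~\eqref{eq:calculus}. It remains to sum over $j$.

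(c) For $j=0$ use~\eqref{eq:Q-lower} and $\phi(q_0)<c_0$. For $j\ge1$ write $\psi_j=(\psi_j\phi^{-m})\phi^m$. The first factor has $C^p$-norm at most $t^C\phi(q_j)^{-m}$. Since $Q^m\ge0$, we obtain $\modulus{\psi_j(S)}\le t^C\phi(q_j)^{-m}\omega Q^m$. The claim now follows from $\omega Q+Q\omega\le CQ$.

(d) The first estimate is a consequence of~(b) and~\eqref{eq:windows}. For $j\ge1$, the factorization $\psi_j=(\psi_jf^{-t})(f^\tau)^k$ then yields $\modulus{\psi_j(S)}\le t^Cf(q_j)^{-t}\omega\Theta_\tau^k$. Hence $f(q_j)^tE_j\le t^C\Theta_\tau^k$ by~(a). The same holds for $j=0$, because $\Theta_\tau\ge f(q_0)^\tau\omega$ and $\omega^k\ge c\,\omega$. Summation over $j$ gives the second estimate.

(e) The upper bound is clear. For the lower bound let $m:=\lceil\sqrt t\,\rceil$. By~\eqref{eq:Q-lower}, (b) and~\eqref{eq:windows},
\[
c_0^m\omega\le t^C\sum_j\phi(q_j)^mE_j .
\]
The terms with $q_j\le b_1$ contribute at most $t^C\phi(b_1)^m\omega$, which is less than $\frac12c_0^m\omega$. Thus $\sum_{q_j>b_1}E_j\ge e^{-C\sqrt t}\omega$. Since $\Theta_0\le t^C\omega$, it follows that
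\[
\Theta_\tau\ge f(b_1)^\tau e^{-C\sqrt t}\Theta_0\ge f(b)^\tau\Theta_0 . \qedhere
\]
\end{proof}

\subsection{Flat pairs}

We next look at pairs of points for which $\log\Theta_s$ is almost affine in $s$.

\begin{definition}
Let $N\ge1$, $\bar q\in[b,1]$ and $\bar f:=f(\bar q)$. A pair $(x,y)$ is called \emph{$N$-flat at $\bar q$} if
\begin{equation}\label{eq:flat}
\Theta_0(x,y)+\bar f^{-t}\Theta_t(x,y)\le t^N\bar f^{-\tau}\Theta_\tau(x,y).
\end{equation}
In this case we associate with it the function
\[
v(\theta):=\frac{\bar f^{-h\theta}f(S)^{\tau+h\theta}(x,y)}{\Theta_\tau(x,y)}\qquad(-1\le\theta\le1).
\]
\end{definition}

The following lemma is the core of the argument. Its proof does not show that $v$ is positive, only that $v$ is close to a non-negative polynomial. This suffices after one integration.

\begin{lemma}\label{lem:flat}
There exists a constant $C$ with the following property. For every $N\ge1$ and all sufficiently large $t$, the functions $v_1,v_2$ associated with any two $N$-flat pairs satisfy
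\[
\frac12\int_{-1}^1v_1(\theta)v_2(-\theta)\dx\theta\ge t^{-C}.
\]
\end{lemma}

\begin{proof}
Let $(x,y)$ be $N$-flat at $\bar q$. All estimates will be uniform with respect to $(x,y)$ and $\bar q$.

\emph{Step 1: A linear functional.}
We use $\xi:=\log(f/\bar f)$ as a smooth coordinate on $[a,1]$ and write $\xi_j:=\xi(q_j)$. The numbers $\pi_j:=f(q_j)^\tau E_j(x,y)/\Theta_\tau(x,y)$ are non-negative and sum to $1$. In terms of them, \eqref{eq:flat} reads
\begin{equation}\label{eq:flat2}
\sum_j\pi_je^{-\tau\xi_j}\big(1+e^{t\xi_j}\big)\le t^N .
\end{equation}
Define $\Lambda(\Phi):=\bar f^\tau\,\Phi(S)(x,y)/\Theta_\tau(x,y)$. By Lemma~\ref{lem:majorants}(b),
\begin{equation}\label{eq:Lambda}
\modulus{\Lambda(\Phi)}\le t^C\sum_j\pi_je^{-\tau\xi_j}\norm\Phi_j .
\end{equation}
We apply $\Lambda$ to two families of functions, namely
\[
\Phi_\theta:=(f/\bar f)^{\tau+h\theta}\qquad\text{and}\qquad\Psi_m:=\big(\phi/\phi(\bar q)\big)^m .
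\]
Here $\theta\in[-1,1]$, and $m$ runs through the integers for which $\theta_m:=(m\gamma(\bar q)-\tau)/h$ lies in $[-1,1]$. These integers satisfy $p\le m\le m_t$, and every point of $[-1,1]$ is within distance $C/h$ of some $\theta_m$. Note that $v(\theta)=\Lambda(\Phi_\theta)$.

\emph{Step 2: Localization.}
Let $\Phi$ be a member of one of the two families. On $[a,1]$, the derivative of $\log\Phi$ with respect to $\xi$ equals $\tau+h\theta$ or $m\gamma$, respectively. It therefore lies between $\tau/(2\kappa)$ and $2\kappa\tau\le t/2$. As $\Phi(\bar q)=1$, we obtain from~\eqref{eq:windows} that
\begin{equation}\label{eq:off-window}
\norm\Phi_j\le t^C\Phi(q_j)\le t^Ce^{-ct\modulus{\xi_j}}\big(1+e^{t\xi_j}\big).
\end{equation}
Fix $\chi_0\in C_c^\infty(-2,2)$ with $\chi_0=1$ on $[-1,1]$ and put $\chi:=\chi_0(t^{7/8}\xi)$. Since $\bar q\ge b>a$, this function vanishes near $a$, and we extend it by zero to $[0,1]$. The function $(1-\chi)\Phi$ vanishes on $I_j$ unless $\modulus{\xi_j}\ge\frac12t^{-7/8}$. So \eqref{eq:flat2}--\eqref{eq:off-window} give
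\begin{equation}\label{eq:tail}
\modulus{\Lambda\big((1-\chi)\Phi\big)}\le t^{C+N}\exp(-ct^{1/8}).
\end{equation}

\emph{Step 3: Taylor expansion.}
Write $\Phi=e^{\tau\xi}\Gamma(h\xi)$ on $[a,1]$. For $\Phi=\Phi_\theta$ we have $\Gamma(\eta)=e^{\theta\eta}$. For $\Phi=\Psi_m$ we use that $\log(\phi/\phi(\bar q))=\gamma(\bar q)\xi+\xi^2r(\xi)$, where every derivative of $r$ is bounded uniformly in $\bar q$. This gives
\[
\Gamma(\eta)=\exp\big(\theta_m\eta+mh^{-2}\eta^2r(\eta/h)\big),\qquad mh^{-2}\le Ct^{-1/2}.
\]
In both cases every derivative of $\Gamma$ is uniformly bounded for $\modulus\eta\le1$. Moreover, $\Gamma^{(l)}(0)=\theta^l$ in the first case and $\Gamma^{(l)}(0)=\theta_m^l+O(t^{-1/2})$ in the second, for each fixed $l$.

Let $D>p$ be an integer, and let $R$ be the difference between $\Gamma$ and its Taylor polynomial of degree $D-1$ at $0$. On the support of $\chi$ we have $\modulus{h\xi}\le2t^{-1/8}$. There, $R$ and its first $p$ derivatives are $O(t^{-(D-p)/8})$. Hence $\norm{\chi e^{\tau\xi}R(h\xi)}_j\le t^{C-D/8}e^{\tau\xi_j}$, and \eqref{eq:Lambda} yields
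\[
\modulus{\Lambda\big(\chi e^{\tau\xi}R(h\xi)\big)}\le t^{C-D/8}.
\]
Define the real polynomial
\[
P(\theta):=\sum_{l=0}^{D-1}\frac{\theta^l}{l!}\,\Lambda\big(\chi e^{\tau\xi}(h\xi)^l\big),
\]
and let $\norm P$ be its supremum norm on $[-1,1]$. All norms on the polynomials of degree less than $D$ are equivalent. Taking~\eqref{eq:tail} into account, we have thus shown that
\begin{align}
\modulus{v(\theta)-P(\theta)}&\le t^{C_1-D/8},\label{eq:v-P}\\
\modulus{\Lambda(\Psi_m)-P(\theta_m)}&\le t^{C_1-D/8}+t^{-1/4}\norm P,\label{eq:Psi-P}
\end{align}
where $C_1$ depends neither on $N$ nor on $D$.

\emph{Step 4: Positivity.}
Choose $j$ with $\pi_j\ge1/(J+1)$. By~\eqref{eq:flat2} we have $e^{\tau\modulus{\xi_j}}\le(J+1)t^N$, so $\modulus{\xi_j}\le t^{-7/8}$. Consequently $e^{-\tau\xi_j}\Psi_m(q_j)=\Gamma(h\xi_j)\ge1/2$. Lemma~\ref{lem:majorants}(c) now gives
\begin{equation}\label{eq:Psi-lower}
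\Lambda(\Psi_m)\ge t^{-C}\pi_je^{-\tau\xi_j}\Psi_m(q_j)\ge t^{-C_2},
\end{equation}
where $C_2$ is again independent of $N$ and $D$.

We fix $D>p$ with $D/8\ge C_1+C_2+1$. Then~\eqref{eq:Psi-P} and~\eqref{eq:Psi-lower} imply, first, that $\norm P\ge\frac12t^{-C_2}$ and, secondly, that $P(\theta_m)\ge-2t^{-1/4}\norm P$. The points $\theta_m$ are $C/h$-dense and $P$ has degree less than $D$, so $P\ge-3t^{-1/4}\norm P$ on all of $[-1,1]$.

Let $\mathcal P\subseteq C[-1,1]$ be the compact set of non-negative polynomials of degree less than $D$ and norm $1$. In view of~\eqref{eq:v-P}, the distance from $v/\norm P$ to $\mathcal P$ tends to $0$ uniformly as $t\to\infty$. For $P_1,P_2\in\mathcal P$ the integral $\int_{-1}^1P_1(\theta)P_2(-\theta)\dx\theta$ is strictly positive, since both polynomials have only finitely many zeros. By compactness these integrals have a strictly positive lower bound. This proves the lemma with $C=2C_2+1$.
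\end{proof}

\subsection{Chains}

It remains to see that flat pairs carry almost all of the weight. Consider a chain of points $x_0,\dots,x_k\in X$, and write $T[i]:=T(x_{i-1},x_i)$ for the value of a kernel $T$ on its $i$-th link. We put
\[
W:=\prod_{i=1}^k\Theta_\tau[i]\qquad\text{and}\qquad W^*:=\max_{1\le i\le k}\ \Theta_t[i]\prod_{l\ne i}\Theta_0[l].
\]
Log-convexity gives $\Theta_s\le\Theta_0^{1-s/t}\Theta_t^{s/t}$ pointwise. Hence
\begin{equation}\label{eq:simplex}
\prod_{i=1}^k\Theta_{s_i}[i]\le W^*\qquad\text{whenever }s_i\ge0\text{ and }s_1+\dots+s_k=t .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $N\ge1$. If $W^*\le t^NW$, then there exists $\bar q\in[b,1]$ such that all links of the chain are $3N$-flat at $\bar q$.
\end{lemma}

\begin{proof}
Define $\lambda_i$ by $\Theta_\tau[i]=e^{\tau\lambda_i}\Theta_0[i]$, and let $\bar\lambda$ be the arithmetic mean of $\lambda_1,\dots,\lambda_k$. By Lemma~\ref{lem:majorants}(e) we have $e^{\bar\lambda}=f(\bar q)$ for some $\bar q\in[b,1]$. Log-convexity and the assumption yield, respectively, the two inequalities
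\[
e^{t\lambda_i}\Theta_0[i]\le\Theta_t[i]\le t^Ne^{t\bar\lambda}\Theta_0[i].
\]
So $t(\lambda_i-\bar\lambda)\le N\log t$ for every $i$. These $k$ numbers sum to zero, and therefore $\tau(\bar\lambda-\lambda_i)\le N\log t$ for every $i$. This means that $\Theta_0[i]\le t^Ne^{-\tau\bar\lambda}\Theta_\tau[i]$. In turn,
\[
e^{-t\bar\lambda}\Theta_t[i]\le t^N\Theta_0[i]\le t^{2N}e^{-\tau\bar\lambda}\Theta_\tau[i].
\]
Adding the last two estimates gives~\eqref{eq:flat} with exponent $3N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\theta_1,\theta_3,\dots,\theta_{k-1}$ range over $[-1,1]$ and put $\theta_{2i}:=-\theta_{2i-1}$. The times $s_i:=\tau+h\theta_i$ sum to $t$. For each chain, let $Y$ be the average of $\prod_if(S)^{s_i}[i]$ over these parameters. By the semigroup law and Fubini's theorem,
\begin{equation}\label{eq:chains}
f(S)^t(x_0,x_k)=\int_{X^{k-1}}Y\dx\mu(x_1)\cdots\mathrm{d}\mu(x_{k-1}).
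\end{equation}
Let $N\ge1$. We distinguish two types of chains.

\emph{Case 1:} $W^*\le t^NW$. By Lemma~\ref{lem:chain} all links are $3N$-flat at the same point $\bar q$. Let $v_1,\dots,v_k$ be the associated functions. Since $\sum_i\theta_i=0$, we have $\prod_if(S)^{s_i}[i]=W\prod_iv_i(\theta_i)$. The average of the last product is a product of $k/2$ integrals as in Lemma~\ref{lem:flat}. Thus $Y\ge t^{-C}W$.

\emph{Case 2:} $W<t^{-N}W^*$. Log-convexity gives $\Theta_{s_i}[i]^2\le\Theta_\tau[i]\,\Theta_{\tau+2h\theta_i}[i]$. Together with Lemma~\ref{lem:majorants}(d) and~\eqref{eq:simplex} this shows that
\[
\modulus Y\le t^C(WW^*)^{1/2}\le t^{C-N/2}W^* .
\]

In both cases we obtain
\[
Y\ge t^{-C}W-t^{C-N/2}W^* .
\]
We integrate this inequality over $x_1,\dots,x_{k-1}$. The integral of $W$ is $\Theta_\tau^k(x_0,x_k)$, which is at least $t^{-C}\Theta_t(x_0,x_k)$ by Lemma~\ref{lem:majorants}(d). The integral of $W^*$ is at most $\sum_i(\Theta_0^{i-1}\Theta_t\Theta_0^{k-i})(x_0,x_k)$, which is at most $t^C\Theta_t(x_0,x_k)$ by Lemma~\ref{lem:majorants}(a). So~\eqref{eq:chains} yields
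\[
f(S)^t\ge\big(t^{-C_3}-t^{C_3-N/2}\big)\Theta_t,
\]
where $C_3$ does not depend on $N$. We finally choose $N:=4C_3+2$. As $\Theta_t\ge f(a)^t\omega$, we conclude that $f(S)^t\ge\frac12t^{-C_3}f(a)^t\omega$ for all sufficiently large $t$.
\end{proof}

\section{Constructing eventually positive semigroups}\label{sec:examples}

The preceding results allow one to verify eventual positivity without any knowledge of eigenfunctions or of the long-time behaviour of the semigroup. We illustrate this in three ways.

\subsection{Functions of generators}

\begin{corollary}\label{cor:polynomial}
Let $\omega$ be tame. Let $A$ be real, self-adjoint and bounded above, and assume that $e^{t_1A}\asymp\omega$ for some $t_1>0$. If $F$ is a real polynomial with $F'>0$ on $(-\infty,\spb(A)]$, then $(e^{tF(A)})_{t\ge0}$ is eventually strongly positive with respect to $\omega$.
\end{corollary}

\begin{proof}
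Put $S:=e^{t_1(A-\spb(A))}$ and $f(q):=\exp F(\spb(A)+t_1^{-1}\log q)$, so that $e^{F(A)}=f(S)$. Since $F'$ is bounded away from zero on $(-\infty,\spb(A)]$, we have $f(q)\le Cq^\delta$ for some $\delta>0$. It follows that $f$ is a profile with $a_f=0$. Now apply Theorem~\ref{thm:transfer} with $\phi(q)=q$.
\end{proof}

In the next two examples, let $0<\alpha<2$ and $\omega(x,y):=(1+|x-y|)^{-d-\alpha}$ on $\bbR^d$. We use the classical estimate \cite{BG60}
\begin{equation}\label{eq:stable}
e^{-t(-\Delta)^{\alpha/2}}(x,y)\asymp t\big(t^{1/\alpha}+|x-y|\big)^{-d-\alpha}\qquad(t>0).
\end{equation}

\begin{example}
\emph{Powers of fractional Schr\"odinger operators.}

Let $H:=(-\Delta)^{\alpha/2}+V$ with an arbitrary real potential $V\in L^\infty(\bbR^d)$. By~\eqref{eq:stable} and the Trotter product formula, $e^{-H}\asymp\omega$. If $\inf\sigma(H)>0$, then Corollary~\ref{cor:polynomial} shows that $(e^{-tH^n})_{t\ge0}$ is eventually strongly positive with respect to $\omega$ for every $n\in\bbN$. The potential may, for instance, be periodic, quasi-periodic or a realization of a bounded random field.

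For $\alpha=1$, $V=0$ and $F(\lambda)=\lambda-\varepsilon^{-4}\lambda^4$, a rescaling of time shows that $-\Delta^2-\varepsilon^4\sqrt{-\Delta}$ generates a uniformly eventually positive semigroup for every $\varepsilon>0$. This operator has no eigenvalues at all.

The condition $F'>0$ is needed at the end point $\spb(A)$, too. Indeed, for $V=0$ and $\alpha>1$ no operator $e^{-tH^2}$ with $t>0$ is positive, because $\exp(-t\modulus\xi^{2\alpha})$ is not positive definite.
\end{example}

\subsection{Maximum principles}

Positivity of a resolvent can often be read off from a factorization. This gives examples that are not given as functions of a generator of a positive semigroup.

\begin{example}\label{exa:rough}
\emph{An operator of order $2\alpha$ with measurable coefficients that generates a uniformly eventually positive, persistently irreducible semigroup.}

Let $V,\beta,U\in L^\infty(\bbR^d)$ be real, with $V\ge v_0>0$, $\beta\ge\beta_0>0$ and $0\le U\le u_0<\beta_0v_0^2$. With $H:=(-\Delta)^{\alpha/2}+V$, consider the self-adjoint operator
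\[
A:=-H\beta H+U .
\]
Its form domain is the Sobolev space $H^\alpha(\bbR^d)$, and $\spb(A)\le u_0-\beta_0v_0^2<0$.

For $v>0$ put $G_v:=(v+(-\Delta)^{\alpha/2})^{-1}$. Integrating~\eqref{eq:stable} against $t^{n-1}e^{-vt}$ shows that $G_v^n\succeq\omega$ for all $n\in\bbN$, and that $G_v^n\in\calK$ for $n>d/\alpha$. With $v_1:=\norm V_\infty$ we have $G_{v_1}\le H^{-1}\le G_{v_0}$. Hence $G:=H^{-1}\beta^{-1}H^{-1}$ satisfies
\[
\norm\beta_\infty^{-1}G_{v_1}^2\le G\le\beta_0^{-1}G_{v_0}^2 .
\]
Since $\norm{GU}<1$, we obtain $\Res(0,A)=\sum_{n\ge0}(GU)^nG\ge G\succeq\omega$. On the other hand, with $\varepsilon:=(u_0/\beta_0)^{1/2}<v_0$,
\[
\Res(0,A)\le\beta_0^{-1}\sum_{n\ge0}\varepsilon^{2n}G_{v_0}^{2n+2}=\beta_0^{-1}G_{v_0-\varepsilon}G_{v_0+\varepsilon}\le\beta_0^{-1}G_{v_0-\varepsilon}^2 .
\]
So a power of $\Res(0,A)$ lies in $\calK$. By Theorem~\ref{thm:main}, $(e^{tA})_{t\ge0}$ is eventually strongly positive with respect to $\omega$.

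No smoothness is required of the coefficients, and the oscillations of $V$ and $\beta$ may be arbitrarily large. For $\alpha\ge3/2$ the form domain is not a sublattice of $L^2$, so the semigroup is not positive by the Beurling--Deny criterion \cite[Chapter~2]{Ou05}.
\end{example}

\subsection{Infinite matrices and perturbations}

Let $X$ be a countable metric space in which the balls of radius $r\ge1$ have cardinality $\asymp r^d$. We use the counting measure and $\omega:=(1+\varrho)^{-d-\alpha}$ with $\alpha>0$. Then $\calK$ is, after an equivalent renorming, a Banach algebra that contains all bounded diagonal matrices. Part~(a) of the next result is an infinite-dimensional counterpart, for symmetric matrices, of \cite[Theorem~3.3]{NT08}.

\begin{corollary}\label{cor:matrices}
Let $\mathcal E$ be the set of real symmetric matrices in $\calK$ whose semigroup is eventually strongly positive with respect to $\omega$. Let $A,B\in\calK$ be real and symmetric.
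\begin{enumerate}[label=\upshape(\alph*), leftmargin=*, widest=iii]
\item Let $c>\norm A$. Then $A\in\mathcal E$ if and only if $(A+c)^n\succeq\omega$ for some $n\in\bbN$.
\item The set $\mathcal E$ is open in the real symmetric part of $\calK$.
\item Assume that $\Res(\lambda,A)\succeq\omega$ for some $\lambda>\spb(A)$. If $B\ge0$ and $\spb(A+B)<\lambda$, then $A+B\in\mathcal E$.
\end{enumerate}
\end{corollary}

Some restriction on the size of $B$ is necessary in~(c), since large positive perturbations can destroy eventual positivity even in finite dimensions \cite{DG18p}.

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
The exponential series and the Neumann series show that every real symmetric element of $\calK$ satisfies both hypotheses of Theorem~\ref{thm:main}.

(a) The spectrum of $S:=(A+c)/(2c)$ lies in a compact subinterval of $(0,1)$. On this subinterval, $q\mapsto e^{c(2q-1)}$ coincides with a profile $f$ with $a_f=0$, and $f(S)=e^A$. Apply Theorem~\ref{thm:transfer} to this profile and the profile $q\mapsto q$, in both directions.

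(b) For fixed $t$ the map $A\mapsto e^{tA}$ is continuous on $\calK$. So condition~\ref{it:one} of Theorem~\ref{thm:main} is open.

(c) Put $R:=\Res(\lambda,A)$. The operator $RB$ is similar to the self-adjoint operator $R^{1/2}BR^{1/2}$, whose spectrum lies in $(-\infty,1)$ because $\spb(A+B)<\lambda$. As $RB$ is positive, its spectral radius belongs to its spectrum and is thus less than $1$. Hence
\[
\Res(\lambda,A+B)=\sum_{n\ge0}(RB)^nR\ge R\succeq\omega,
\]
and $A+B$ satisfies condition~\ref{it:res} of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
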